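\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Hq{\mathbb{H}}
\def\Ga{\Gamma}

\title{Positively curved manifolds that are not\\ double disk bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which spherical space forms are unions of two disk bundles. Apart from the known three-dimensional exceptions, $S^n/\Ga$ fails to be such a union exactly when $n\equiv 1\pmod 4$, $n\ge5$, and $\Ga$ acts irreducibly. Certain quotients of Aloff--Wallach spaces by $\Z_3\times\Z_3$ are not such unions either. Thus the non-simply connected Double Soul Conjecture has infinitely many positively curved counterexamples in dimension $7$ and in each dimension $4k+1\ge5$. We also give non-negatively curved counterexamples with finite fundamental group in every dimension $n\ge5$.
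\end{abstract}

\section*{Introduction}

A closed manifold with a cohomogeneity one action whose orbit space is an interval splits into tubular neighborhoods of two orbits \cite{Mostert}. Manifolds that split into two disk bundles, with or without a group action, are called double disk bundles. Grove's Double Soul Conjecture \cite{Grove} predicted that every closed simply connected manifold of non-negative sectional curvature is of this kind. Grove observed that without simple connectivity it fails for the Poincar\'e sphere.

DeVito \cite{DeVito} then studied the non-simply connected version. He proved that a spherical $3$-manifold is a double disk bundle only when it is a lens space or a prism manifold, and he found flat counterexamples of arbitrarily large dimension. Simply connected counterexamples appeared very recently \cite{Ge,Shankar,F4}. The smallest of these has dimension $24$, and none is known to admit positive curvature. Indeed, all the classical simply connected manifolds of positive curvature are double disk bundles \cite{DGK}. As far as we know, it has remained open whether there is any positively curved counterexample of dimension greater than three, even among spherical space forms.

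In this article we show that such counterexamples exist, and we decide the question for every spherical space form:

\medskip
\noindent{\bf Theorem A}. {\sl Let $\Ga\subset O(n+1)$ be a finite group acting freely on $S^n$, $n\ge2$. Then $S^n/\Ga$ fails to be a double disk bundle if and only if one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $n=3$ and $\Ga$ has no cyclic subgroup of index at most two;
\item[{\rm(ii)}] $n\equiv1\pmod 4$ and $\Ga$ acts irreducibly on $\R^{n+1}$.
\end{itemize}
In all other cases $\Ga$ normalizes a compact connected subgroup of $SO(n+1)$ that acts on $S^n$ with cohomogeneity one.}
\medskip

Case (i) is DeVito's. Case (ii) occurs for infinitely many groups in each dimension $4k+1\ge5$, the smallest example being $S^5/(\Z_7\rtimes\Z_9)$. It rests on the following obstruction, which does not require the action to be linear:

\medskip
\noindent{\bf Theorem B}. {\sl Let $d\ge3$ be odd, and let $M$ be a closed $(2d-1)$-manifold whose universal cover is closed and has the $\Z[\frac12]$-cohomology of $S^{2d-1}$. Suppose that $\pi_1(M)$ contains elements $a,b$ of odd order with $bab^{-1}=a^r$, where $r$ has multiplicative order $d$ modulo the order of $a$. Then $M$ is not a double disk bundle.}
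\medskip

By Theorem A, all spherical space forms of dimension $4k+3\ge7$ are double disk bundles. In dimension seven there are nevertheless positively curved counterexamples. They are the manifolds of Grove and Shankar \cite{GS}, recalled in Example~\ref{ex:AW}:

\medskip
\noindent{\bf Theorem C}. {\sl Let $W_{k,l}$ be an Aloff--Wallach space with $3\nmid kl(k+l)$. No closed manifold homotopy equivalent to $W_{k,l}/(\Z_3\times\Z_3)$ is a double disk bundle.}
\medskip

In non-negative curvature, products fill in the remaining dimensions. Let $I^*$ be the binary icosahedral group, and let $\Ga_{q,3}=\Z_q\rtimes\Z_9$ be as in Example~\ref{ex:meta}.

\medskip
\noindent{\bf Theorem D}. {\sl No product $(S^3/I^*)^{s}\times(S^5/\Ga_{q,3})^{t}$ with $s+t\ge1$ is a double disk bundle. Consequently, in every dimension $n\ge5$ there is a closed manifold with non-negative sectional curvature and finite fundamental group that is not a double disk bundle.}
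\medskip

We do not settle dimension four, and we say nothing new about simply connected manifolds.

Our proofs compare the two bases of a decomposition of the universal cover through a pair of Thom sequences. This method goes back to M\"unzner \cite{Munzner} and to Grove and Halperin \cite{GH}, and it is also central in \cite{Ge,Shankar}. We reprove the part that we need and combine it with the action of the deck group. The proof of Theorem D adapts a loop space argument from \cite{Ge}.

Manifolds and actions are smooth throughout. Section 1 contains definitions and examples. Theorem B is proved in Section 2, and Theorems A, C and D in Sections 3, 4 and 5.

\section{Definitions and examples}

A closed connected manifold is a {\it double disk bundle} if it is obtained by gluing, along their boundaries, the unit disk bundles of two vector bundles of positive rank over closed manifolds. The bases need not be connected.

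\begin{Definition}
Let $Y$ be a closed simply connected manifold. A {\it decomposition} of $Y$ is a splitting $Y=D_1\cup_L D_2$, where $D_i$ is a closed tubular neighborhood of a closed connected submanifold $N_i$ of codimension $m_i+1\ge2$, and $L=\partial D_1=\partial D_2$. We call $N_1\cup N_2$ the {\it singular set}. If a finite group $\Ga$ acts freely on $Y$ and preserves the singular set, we speak of a {\it $\Ga$-decomposition}.
\end{Definition}

A subgroup of $\Ga$ that has no subgroup of index two preserves each $N_i$. The next lemma is a variant of \cite[Proposition 4.1]{DGK}.

\begin{Lemma}\label{lem:lift}
If $Y/\Ga$ is a double disk bundle, then $Y$ has a $\Ga$-decomposition.
\end{Lemma}

\begin{proof}
Lift the two disk bundles to $Y$. Form the graph whose vertices are their components and whose edges are the components of their common boundary. Since $Y$ is simply connected, this graph is a tree and every closed hypersurface is two-sided. Hence a component of rank one is a product with an interval and has valence two, while a component of higher rank has valence one. So the graph is a segment. Its ends give $N_1$ and $N_2$, and the other pieces form a collar. The $N_i$ are the only components of the lifted bases of codimension at least two, so $\Ga$ permutes them.
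\end{proof}

\begin{Remark}
Suppose that $\dim Y\ge3$ and that $Y/\Ga$ carries a codimension one foliation with compact leaves and non-empty singular set of Bott--Morse type. The lifted foliation is transversally orientable. By \cite[Theorem C]{SS}, its singular set has exactly two components and $Y$ is a union of disk bundles over them. This is again a $\Ga$-decomposition. All our non-existence proofs exclude $\Ga$-decompositions, so our examples carry no such foliation.
\end{Remark}

\subsection{Examples}

\begin{Example}[Cohomogeneity one]\label{ex:coh}
Let a compact connected group $K\subset SO(n+1)$ act on $S^n$, $n\ge2$, with cohomogeneity one. Then $S^n$ is the union of two tubes of equal radius about the singular orbits. Suppose that $\Ga\subset O(n+1)$ acts freely and normalizes $K$. If $\Ga$ preserves each tube, the splitting descends to $S^n/\Ga$. If $\Ga$ interchanges the tubes, then $S^n/\Ga$ is the union of a disk bundle over the image of the singular orbits and an interval bundle over the image of the middle orbit. In both cases $S^n/\Ga$ is a double disk bundle. We use two such groups:
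\begin{itemize}
\item[(a)] $K=SO(V_1)\times SO(V_2)$, for an orthogonal splitting $\R^{n+1}=V_1\oplus V_2$ with $V_i\ne0$.
\item[(b)] $K=SU(2)\cdot U(k)$ acting on $\C^2\otimes\C^k$, $k\ge2$. An orbit is determined by the two singular values of a $2\times k$ matrix.
\end{itemize}
\end{Example}

\begin{Example}[Metacyclic space forms]\label{ex:meta}
Let $d\ge3$ be odd, let $q\equiv1\pmod d$ be prime, let $r$ have order $d$ modulo $q$, and put $\zeta=e^{2\pi i/q}$. On $\C^d$, with basis $e_0,\dots,e_{d-1}$, set
$$ae_j=\zeta^{r^j}e_j,\qquad be_j=e_{j-1}\ \ (j\ge1),\qquad be_0=e^{2\pi i/d}e_{d-1}.$$
Then $bab^{-1}=a^r$, and $a,b$ generate a group $\Ga_{q,d}\cong\Z_q\rtimes\Z_{d^2}$. Every element of prime order lies in $\langle a,b^d\rangle$, which acts freely on $S^{2d-1}$. So $\Ga_{q,d}$ acts freely, and Theorem B applies to the quotient. For each $d$ there are infinitely many choices of $q$.
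\end{Example}

\begin{Example}[Quotients of Aloff--Wallach spaces]\label{ex:AW}
Let $k,l$ be coprime with $3\nmid kl(k+l)$, so that $k\equiv l\pmod 3$. Put
$$S=\{\operatorname{diag}(z^k,z^l,z^{-k-l}):|z|=1\}.$$
The space $W_{k,l}=SU(3)/S$ is simply connected and has an invariant metric of positive curvature \cite{AW}. The elements of $S$ of order dividing three form the center $Z$ of $SU(3)$.

Let $\omega=e^{2\pi i/3}$, and let $P\subset SU(3)$ be the group of order $27$ generated by $\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix. The elements of $P\setminus Z$ have order three and are not central, so none is conjugate into $S$. Therefore $P/Z\cong\Z_3\times\Z_3$ acts freely and isometrically on $W_{k,l}$ from the left \cite{GS}. The group $H^4(W_{k,l};\Z)$ has order $k^2+kl+l^2$, so the pairs $(1,3j+1)$ give infinitely many homotopy types of quotients.
\end{Example}

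\section{Cohomology of the singular set}

Fix a decomposition $Y=D_1\cup_LD_2$, with projections $\varpi_i\colon L\to N_i$, and let $\{i,j\}=\{1,2\}$. The coefficient ring $\Lambda$ is one of $\Z[\frac12]$, $\Z_{(3)}$, $\Q$, or $\F_p$ with $p$ odd. Put
$$\mu_i=\begin{cases}m_i&\text{if $N_i$ is orientable,}\\ 2m_i+1&\text{otherwise,}\end{cases}\qquad\qquad \mu=\mu_1+\mu_2.$$

\subsection{Two exact sequences}

\begin{Lemma}\label{lem:thom}
\begin{itemize}
\item[{\rm(i)}] If $N_i$ is not orientable, then $m_j=1$.
\item[{\rm(ii)}] There is a class $T_i\in H^{\mu_i+1}(D_i,L;\Z[\frac12])$ such that $x\mapsto T_i\,x$ is an isomorphism $H^k(N_i;\Lambda)\to H^{k+\mu_i+1}(D_i,L;\Lambda)$ for all $k$. Likewise, cap product with $T_i$ is an isomorphism in homology. Both statements persist after pulling back along a fibration over $Y$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $N_i$ is orientable, so is its normal bundle, and we take the Thom class. Otherwise let $\mathcal O$ be the orientation system of the normal bundle. It is non-trivial on $L$, because $\pi_1(L)\to\pi_1(N_i)$ is onto. If it were trivial on the fibers of $\varpi_j$, it would extend over $D_j$, hence over the simply connected manifold $Y$. So these fibers are circles along which $\mathcal O$ has monodromy $-1$. This proves (i).

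Since $2$ is invertible, these circles are $\mathcal O$-acyclic, and therefore so is $L$. Thus $H^*(D_i,L;\mathcal O)\to H^*(D_i;\mathcal O)$ is an isomorphism. Let $U\in H^{m_i+1}(D_i,L;\mathcal O)$ be the Thom class and $e$ its restriction to $N_i$. It follows that multiplication by $e$ is an isomorphism $H^k(N_i;\Lambda)\to H^{k+m_i+1}(N_i;\mathcal O)$. Applying the Thom isomorphism again, we see that $T_i=Ue$ has the required property. The same steps apply in homology and to pulled back bundles.
\end{proof}

Define $\partial_i\colon H^k(L)\to H^{k-\mu_i}(N_i)$ by requiring that the coboundary of $z$ in $H^{k+1}(D_i,L)$ be $T_i\,\partial_iz$. Then $\partial_i(z\cdot\varpi_i^*x)=(\partial_iz)\,x$. Put $\kappa_i=\partial_i\varpi_j^*$. By excision, the sequence of the pair $(Y,D_j)$ becomes
\begin{equation}\label{eq:seq}
H^{k-\mu_i-1}(N_i)\xrightarrow{\ \iota_i\ }H^k(Y)\longrightarrow H^k(N_j)\xrightarrow{\ \kappa_i\ }H^{k-\mu_i}(N_i)\xrightarrow{\ \iota_i\ }H^{k+1}(Y).
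\end{equation}
We have $\iota_i(x\cdot y|_{N_i})=\iota_i(x)\,y$ for $y\in H^*(Y)$. If $N_i$ is orientable, $\iota_i$ is the Gysin map of the inclusion.

\begin{Lemma}\label{lem:der}
Suppose that $\mu_1$ is odd and $\iota_1(1)=0$. Then $\delta=\kappa_2\kappa_1$ is a derivation of $H^*(N_2)$ of degree $-\mu$:
$$\delta(xy)=\delta(x)\,y+(-1)^{\mu|x|}\,x\,\delta(y).$$
\end{Lemma}

\begin{proof}
By \eqref{eq:seq} there is $\alpha\in H^{\mu_1}(L)$ with $\partial_1\alpha=1$. Then $\partial_1$ is onto. The sequence of the pair $(D_1,L)$ shows that each $z\in H^*(L)$ is uniquely of the form $\varpi_1^*x+\alpha\,\varpi_1^*y$, with $y=\partial_1z$. As $\alpha$ has odd degree, $\alpha^2=0$. So $\theta=\varpi_1^*\partial_1$ is differentiation with respect to an exterior variable:
$$\theta(zz')=\theta(z)z'+(-1)^{|z|}z\,\theta(z').$$
Now $\delta=\partial_2\,\theta\,\varpi_2^*$, and $\partial_2$ is a map of right $H^*(N_2)$-modules of degree $-\mu_2$. This gives the formula with the sign $(-1)^{(1+\mu_2)|x|}=(-1)^{\mu|x|}$.
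\end{proof}

\subsection{Proof of Theorem B}

In this subsection $R=\Z[\frac12]$. The main step is:

\begin{Proposition}\label{prop:sphere}
Let $Y$ have the $R$-cohomology of $S^n$, where $n=\dim Y\ge5$ and $n\equiv1\pmod4$. Suppose that a non-trivial group $G$ of odd order acts freely on $Y$ and preserves $N_1$ and $N_2$. Then one of the $N_i$ has the $R$-cohomology of an odd-dimensional sphere of dimension less than $n-1$.
\end{Proposition}

\begin{proof}
By \eqref{eq:seq}, the map $\kappa_i\colon H^k(N_j)\to H^{k-\mu_i}(N_i)$ is bijective for $0<k<n-1$. Also $\dim N_j\le n-2$. Induction on $k$ gives
\begin{equation}\label{eq:pattern}
H^k(N_j;R)\cong\begin{cases}R&\text{if $0\le k<n-1$ and $k\equiv0$ or $\mu_i \pmod\mu$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The only units of finite order in $R$ are $\pm1$, so $G$ acts trivially on these groups. By the Lefschetz theorem $\chi(N_j)=0$, so each $N_j$ has cohomology in some odd degree. Hence $\mu_1,\mu_2<n-1$, and they are not both even. Say $\mu_1$ is odd.

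Since $H^{\mu_1+1}(Y)=0$, Lemma~\ref{lem:der} applies. The derivation $\delta$ maps $H^k(N_2;\Q)$ bijectively onto $H^{k-\mu}(N_2;\Q)$ for $\mu\le k<n-1$. Observe that no derivation $\vartheta$ of $H^*(N_2;\Q)$ of even negative degree takes the value $1$. Indeed, $\vartheta c=1$ would give $\vartheta^h(c^h)=h!\ne0$ for all $h$.

If $\mu$ is even, we apply this to $\delta$ and get $\mu\ge n-1$. By \eqref{eq:pattern}, $N_2$ then has the cohomology of $S^{\mu_1}$, as claimed.

If $\mu$ is odd, then $\delta^2$ is a derivation of degree $-2\mu$, so $2\mu\ge n-1$. In this case $\mu_2$ is even, so $N_2$ is orientable, of positive even dimension $n-1-\mu_2$. By \eqref{eq:pattern} this dimension is one of $\mu_1$, $\mu$ and $\mu+\mu_1$, and only the last is even. Thus $n-1=2\mu\equiv2\pmod4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that the universal cover $Y$ has a $\pi_1(M)$-decomposition. The group $G=\langle a,b\rangle$ has odd order, so it preserves each $N_i$. By Proposition~\ref{prop:sphere}, it acts freely on a closed manifold $N$ with the $R$-cohomology of $S^{2h-1}$, where $0<h<d$. The action on cohomology is trivial.

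Let $e\in H^{2h}(G;R)$ be the Euler class in the Gysin sequence of the fibration $N\to N/G\to BG$. Let $C=\langle a\rangle$ have order $q$. Since $N/C$ is finite-dimensional, multiplication by $e|_C$ is bijective in high degrees of
$$H^*(C;R)=R[t]/(qt),\qquad |t|=2.$$
So $e|_C$ generates $H^{2h}(C;R)\cong\Z_q$. Conjugation by $b$ fixes $e|_C$, because this class comes from $G$, and it multiplies $t$ by $r^{\pm1}$. Hence $r^h\equiv1\pmod q$, which is impossible for $0<h<d$. Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\section{Spherical space forms}

Let $V$ be a Euclidean space and $\Ga\subset O(V)$ a finite group acting freely on the unit sphere. We use the following classical facts \cite[Chapters 5--7]{Wolf}.
\begin{itemize}
\item The abelian subgroups of $\Ga$ are cyclic, and its Sylow subgroups are cyclic or generalized quaternion.
\item Every non-trivial perfect subgroup of $\Ga$ is isomorphic to $SL_2(5)$ (Zassenhaus).
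\item For a generalized quaternion group, for $SL_2(3)$ and for $SL_2(5)$, every irreducible real representation that is free on the sphere comes from an embedding in the unit quaternions acting on $\Hq$. There is one such representation for $Q_8$, and there are two for $SL_2(5)$.
\end{itemize}
We also use that the generalized Fitting subgroup $F^*$ of a finite group contains its own centralizer \cite[31.13]{Asch}.

\begin{Proposition}\label{prop:groups}
If $\dim V\ge3$, then one of the following holds:
\begin{itemize}
\item[{\rm(1)}] $\Ga$ preserves, up to order, a non-trivial orthogonal splitting $V=V_1\oplus V_2$;
\item[{\rm(2)}] $V\cong\C^2\otimes\C^k$ with $k\ge2$, and $\Ga$ normalizes $SU(2)\cdot U(k)$;
\item[{\rm(3)}] $\dim V=4$ and $\Ga$ has no cyclic subgroup of index at most two;
\item[{\rm(4)}] $V$ is irreducible, $\dim V=2d$ with $d$ odd, and $\Ga$ contains elements $a,b$ as in Theorem B.
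\end{itemize}
\end{Proposition}

\begin{proof}
If $V$ is reducible, (1) holds. Suppose that $V$ is irreducible but that a subgroup $\Ga_0$ of index two has a non-zero proper submodule $V_1$. For $\gamma\notin\Ga_0$, both $V_1+\gamma V_1$ and $V_1\cap\gamma V_1$ are $\Ga$-invariant, so $V=V_1\oplus\gamma V_1$. Declaring these summands orthogonal gives a $\Ga$-invariant inner product. By irreducibility it is a multiple of the given one, so again (1) holds. We may therefore assume:
\begin{itemize}
\item[$(*)$] every subgroup of index at most two in $\Ga$ acts irreducibly on $V$.
\end{itemize}
In particular $|\Ga|>2$. If $\dim V=4$, then $(*)$ implies (3). So assume $\dim V\ne4$.

\begin{Claim}\label{cl:odd}
If $\Ga$ permutes the isotypic components of a normal subgroup through a nilpotent group, then the number of components is odd.
\end{Claim}

Indeed, the permutation action is transitive. A transitive nilpotent group of even degree has a subgroup of index two containing a point stabilizer. That subgroup is intransitive, contrary to $(*)$.

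By the facts above, $F^*=A\times Q$, where $A$ is cyclic of odd order and $Q$ is a cyclic $2$-group, a generalized quaternion group, or $SL_2(5)$. For the last case, note that a $2$-subgroup of $\Ga$ centralizing $Q_8\subset SL_2(5)$ lies in the center of $Q_8$.

\smallskip
\noindent{\it Case 1: $Q$ is cyclic.} Then $C=F^*$ is cyclic and equals its centralizer. So $\Delta=\Ga/C$ embeds in $(\Z/|C|)^\times$, and $|C|\ge3$. The $C$-isotypic components of $V$ correspond to pairs $\chi^{\pm1}$ of faithful characters, and $\pm\Delta/\{\pm1\}$ permutes them simply transitively. By Claim~\ref{cl:odd}, their number $d$ is odd. Hence $\Delta$ is $\Delta'$ or $\Delta'\times\{\pm1\}$, where $|\Delta'|=d$.

Let $\Ga_0$ be the preimage of $\Delta'$. A $C$-invariant plane in one component has $d$ translates under $\Ga_0$, one in each component. By $(*)$ they span $V$. So the components are planes and $\dim V=2d$. An element inverting $C$ would act on each of these planes as a reflection and would fix a vector. Hence $\Delta=\Delta'$.

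Being of odd order, $\Delta$ centralizes $Q$, so it acts faithfully on $A$. It is abelian with cyclic Sylow subgroups, so it is cyclic. Taking a generator $a$ of $A$ and an element $b$ of odd order that generates $\Ga/C$, we obtain (4).

\smallskip
\noindent{\it Case 2: $Q$ is not cyclic.} The $Q$-isotypic components are permuted through a $2$-group. Indeed, there are at most two of them if $Q$ is $Q_8$ or $SL_2(5)$, and otherwise $\operatorname{Aut}Q$ is a $2$-group. By Claim~\ref{cl:odd} there is only one component. So $Q$ spans a subalgebra $\Hq\subset\operatorname{End}V$, which $\Ga$ normalizes.

Suppose first that $A=1$. Then $\Ga/Q$ embeds in $\operatorname{Out}Q$. If $Q$ is generalized quaternion of order at least $16$, then $\Ga$ is a $2$-group, so $\Ga=F^*=Q$. Otherwise $\operatorname{Out}Q$ is $S_3$ or $\Z_2$. In every case $\Ga$ has a subgroup of index at most two that is generalized quaternion, $SL_2(3)$ or $SL_2(5)$. Now $(*)$ gives $\dim V=4$, which we excluded.

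So $A=\langle a\rangle\ne1$. Let $\Delta$ now be the image of $\Ga$ in $(\Z/|A|)^\times$, and let $\zeta$ be an eigenvalue of $a$. Then $V\otimes\C$ is the sum of the eigenspaces $E_r$ of $a$ with eigenvalues $\zeta^r$, $r\in\pm\Delta$. By Claim~\ref{cl:odd}, $\pm\Delta=\Delta'\times\{\pm1\}$ with $|\Delta'|$ odd. Let $J$ be multiplication by $\sqrt{-1}$ on $E_r$ for $r\in\Delta'$, and by $-\sqrt{-1}$ for $r\in-\Delta'$. This is an orthogonal complex structure on $V$, and $\gamma J\gamma^{-1}=\pm J$ for all $\gamma\in\Ga$. It is a polynomial in $a$, so it commutes with $\Hq$.

Thus $V$ is a module over $\Hq\otimes_\R\C\cong M_2(\C)$, that is, $V\cong\C^2\otimes\C^k$, and $k\ge2$. The unit quaternions act as $SU(2)$, and the orthogonal maps commuting with $\Hq$ and $J$ form $U(k)$. Both groups are normalized by $\Ga$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem A]
If neither (i) nor (ii) holds, then Proposition~\ref{prop:groups} gives (1) or (2), and Example~\ref{ex:coh} applies.

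In a $\Ga$-decomposition of $S^3$, the manifold $N_1$ is a point or a circle. A subgroup of index at most two acts freely on it and is therefore cyclic. So in case (i) the quotient is not a double disk bundle.

Finally assume (ii), and write $n+1=2d$ with $d\ge3$ odd. Alternatives (2) and (3) fail for dimension reasons. In alternative (1), irreducibility forces $\Ga$ to interchange $V_1$ and $V_2$. A subgroup of index two then acts freely on the even-dimensional sphere $S^{d-1}$, so $|\Ga|\le4$. Such a group cannot act irreducibly on $\R^{2d}$. Hence (4) holds, and Theorem B applies.
\end{proof}

\begin{Remark}
The proof shows that whether a spherical space form is a double disk bundle depends only on its dimension and its abstract fundamental group. When it is one, a decomposition comes from an isoparametric family of the round metric.
\end{Remark}

\section{Quotients of Aloff--Wallach spaces}

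We keep the notation of Example~\ref{ex:AW} and put $W=W_{k,l}$, $\Ga=P/Z$, $M=W/\Ga$ and $R=\Z_{(3)}$. The integral cohomology of $W$ is $\Z$ in degrees $0,2,5,7$, is cyclic of order $k^2+kl+l^2$ in degree $4$, and vanishes otherwise \cite{AW}. The number
$$k^2+kl+l^2=(k-l)^2+3kl$$
is divisible by $3$ but not by $9$. Hence $H^4(W;R)\cong\Z_3$, and the Bockstein $\beta\colon H^3(W;\F_3)\to H^4(W;\F_3)$ is an isomorphism of one-dimensional spaces.

\begin{Lemma}\label{lem:div}
For $h=2$ and $h=4$, the image of $H^h(M;R)\to H^h(W;R)$ lies in $3H^h(W;R)$.
\end{Lemma}

\begin{proof}
The group $G=(P\times S)/Z$, with $Z$ embedded diagonally, acts freely on $SU(3)$ by two-sided multiplication, with quotient $M$. It contains $P$ and $S$, which meet in $Z$. In the fibration $SU(3)\to M\to BG$ the local coefficients are trivial. The fiber has no cohomology in degrees $1,2,4$, and $H^1(BG;R)=0$. So $H^h(BG;R)\to H^h(M;R)$ is onto. Its composite with the map to $H^h(W;R)$ factors through $H^h(BS;R)$. Since $H^h(BS;\F_3)\to H^h(BZ;\F_3)$ is bijective, it suffices to prove that $H^h(BG;\F_3)\to H^h(BZ;\F_3)$ is zero.

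Let $z$ generate $Z$, choose $g,g'\in P$ with $g'gg'^{-1}=gz$, and put $E=\langle z,g\rangle\cong\Z_3^2$. Modulo nilpotent elements, $H^*(BE;\F_3)$ is $\F_3[x,y]$, where $x$ and $y$ are the Chern classes of the characters dual to $z$ and $g$. Conjugation by $g'$ acts by $x\mapsto x+y$, $y\mapsto y$. A class from $BG$ is invariant, and the invariant linear and quadratic forms are the multiples of $y$ and $y^2$. These restrict to zero on $Z$, as do nilpotent classes of even degree.
\end{proof}

\begin{proof}[Proof of Theorem C]
The facts just established are invariant under homotopy equivalence. So let $M$ be any closed manifold of the given homotopy type, and suppose that its universal cover $W$ has a $\Ga$-decomposition. The group $\Ga$ has order $9$, so it acts freely on each $N_i$. Also $\dim N_i=6-m_i$.

By Lemma~\ref{lem:thom}, the lowest non-zero group $H^h(W,N_j;R)$ is a copy of $R$ in degree $h=\mu_i+1$, and $\Ga$ acts trivially on it. By the spectral sequence of the covering, its generator comes from $H^h(M,N_j/\Ga;R)$. Lemma~\ref{lem:div} then gives
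\begin{equation}\label{eq:div}
\iota_i(1)\in3H^{\mu_i+1}(W;R)\qquad\text{if }\mu_i\in\{1,3\}.
\end{equation}

\begin{Claim}\label{cl:small}
$\mu_1,\mu_2\le2$. In particular, both $N_i$ are orientable.
\end{Claim}

Suppose first that neither $N_i$ is orientable. Then $m_1=m_2=1$ and $\mu_1=\mu_2=3$. By \eqref{eq:seq}, $H^1(N_1;\Q)=0$, and therefore $H^5(W;\Q)\cong\Q$ injects into $H^5(N_2;\Q)$. This is impossible for a non-orientable $5$-manifold.

So, if the claim fails, we may assume that $\mu_1\ge3$ and that $N_2$ is orientable. By \eqref{eq:seq}, $H^1(N_2;\F_3)=0$, so $H_1(N_2;R)=0$. The map $\iota_1$ into $H^4(W;R)\cong\Z_3$ vanishes, by \eqref{eq:div} if $\mu_1=3$ and for degree reasons otherwise. Thus $H^4(N_2;R)$ contains $\Z_3$. But $\dim N_2\le5$, so by Poincar\'e duality this group is $0$, $R$ or $H_1(N_2;R)$. This contradiction proves the claim.

\begin{Claim}\label{cl:ones}
$\mu_1=\mu_2=1$.
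\end{Claim}

Otherwise we may assume $\mu_2=2$, so that $N_2$ is an orientable $4$-manifold. We use \eqref{eq:seq} over $\Q$, with $i=1$. If $\mu_1=2$, then $b_1(N_2)=0$ and $b_2(N_2)\le2$. So $2\le\chi(N_2)\le4$, whereas $9$ divides $\chi(N_2)$. If $\mu_1=1$, then either $b_1(N_2)=0$, or $b_1(N_2)=1$ and $b_2(N_2)\ge1$. So $\chi(N_2)>0$. However $\chi(N_1)=0$ and $\chi(L)=2\chi(N_2)$, which gives
$$0=\chi(W)=\chi(N_1)+\chi(N_2)-\chi(L)=-\chi(N_2).$$
This proves the claim.

\smallskip
Now $N_1$ and $N_2$ are orientable $5$-manifolds, and we take coefficients in $\F_3$. By \eqref{eq:div}, $\iota_i(1)=0$. So $\iota_i$ vanishes on all classes restricted from $W$, and $H^1(N_1)$ is spanned by a class $\alpha$ with $\kappa_2\alpha=1$.

The Bockstein commutes up to sign with $\kappa_2$ and $\iota_1$, since the Thom classes are integral. Hence $\kappa_2(\beta\alpha)=0$, and $\beta\alpha$ is restricted from $W$. It follows that $\beta(\iota_1\alpha)=\pm\iota_1(\beta\alpha)=0$. As $\beta$ is injective on $H^3(W)$, we get
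$$\iota_1\alpha=0.$$
For $y\in H^4(W)$ we then have $\langle\alpha\cdot y|_{N_1},[N_1]\rangle=\pm\langle\iota_1(\alpha)\,y,[W]\rangle=0$. By Poincar\'e duality $y|_{N_1}=0$. So \eqref{eq:seq} shows that
$$\iota_2\colon H^2(N_2)\to H^4(W)\cong\F_3\quad\text{is onto.}$$

On the other hand, since $\iota_1\alpha=0$, there is $c\in H^2(N_2)$ with $\kappa_1c=\alpha$. The group $H^2(N_2)$ is spanned by $c$ and the restrictions of classes of $W$. The derivation $\delta=\kappa_2\kappa_1$ of Lemma~\ref{lem:der} satisfies $\delta c=1$, so $\delta(c^2)=2c$. Hence $c$ lies in the image of $\kappa_2$, which is the kernel of $\iota_2$. Thus $\iota_2$ vanishes on $H^2(N_2)$, a contradiction.
\end{proof}

\section{Products of space forms}

Here $R=\Z[\frac12]$ again. The action of loop space homology used below, and the appeal to its Noetherian property, are taken from \cite[Section 2]{Ge}. The additional input is Claim~\ref{cl:wang}, which comes from the finite coverings.

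\begin{proof}[Proof of Theorem D]
Write the product as $M=\prod_h M_h=Y/\Ga$, where $Y=\prod_h S^{n_h}$ and $n_h\in\{3,5\}$. Put $p_h=5$ if $n_h=3$, and $p_h=q$ if $n_h=5$. The covering $S^{n_h}\to M_h$ has degree divisible by $p_h$, and $M_h$ is an $\F_{p_h}$-homology sphere. For $S^3/I^*$ this is classical. For $S^5/\Ga_{q,3}$ it holds because $b$ acts on $H^k(\Z_q;\F_q)$ by $r^{\pm\lceil k/2\rceil}$, which is not $1$ for $0<k<5$.

Suppose that $Y$ has a $\Ga$-decomposition. As $\Ga$ has no subgroup of index two, it preserves each $N_i$. Let $PY\to Y$ be the path fibration, and let $F_i$ be the preimage of $D_i$. The Pontryagin algebra $H_*(\Omega Y;R)$ is polynomial on spherical classes $x_h$ of degree $n_h-1$, one for each factor, and it acts on $H_*(F_i;R)$.

Since $PY$ is contractible, Lemma~\ref{lem:thom} gives isomorphisms
$$\sigma\colon H_k(F_i;R)\xleftarrow[\ \cong\ ]{\ \cap T_i\ }H_{k+\mu_i+1}(PY,F_j;R)\xrightarrow[\ \cong\ ]{\ \partial\ }\widetilde H_{k+\mu_i}(F_j;R).$$
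They commute with the $x_h$, because $T_i$ is pulled back from $(Y,D_j)$ and the $x_h$ have even degree. By induction, $H_k(F_2;R)$ is $R$ for $k\ge0$ congruent to $0$ or $\mu_1$ modulo $\mu$, and is zero otherwise. If $v\in H_0(F_2;R)$ is the class of a point, then $\sigma^{2k}v$ generates $H_{k\mu}(F_2;R)$.

\begin{Claim}\label{cl:wang}
$x_hv$ is divisible by $p_h$.
\end{Claim}

The space $F_2$ is also the homotopy fiber of $N_2/\Ga\to M$. The group $\Ga$ acts on each $H_k(F_2;R)$ by signs, hence trivially. Pull this fibration back to the factor $M_h$, and then to $S^{n_h}$. Over $\F_{p_h}$, both homology spectral sequences have only the columns $0$ and $n_h$. Over the sphere, the differential sends $[S^{n_h}]\otimes v$ to $\pm x_hv$. But $[S^{n_h}]$ maps to zero in $H_{n_h}(M_h;\F_{p_h})$. So $x_hv$ vanishes modulo $p_h$, by naturality.

\begin{Claim}\label{cl:excl}
Either $x_hv=0$ for all $h$ with $n_h=3$, or $x_hv=0$ for all $h$ with $n_h=5$.
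\end{Claim}

Suppose that $x_hv\ne0$ with $n_h=3$, and choose $c\in H^2(F_2;\Q)$ that does not vanish on it. The orbit map $\Omega S^{n_h}\to F_2$ pulls $c$ back to a generator of the polynomial ring $H^*(\Omega S^3;\Q)$. So $c^2\ne0$, and $c^2$ spans $H^4(F_2;\Q)$. A cup square vanishes on spherical homology classes. Since $H_4(F_2;R)$ is torsion-free, $x_{h'}v=0$ whenever $n_{h'}=5$.

\smallskip
By these two claims there is a prime $p\in\{5,q\}$ such that all $x_hv$ vanish modulo $p$. The classes $\sigma^{2k}v$ then span an infinite-dimensional submodule of $H_*(F_2;\F_p)$ on which every $x_h$ acts as zero. This submodule is not finitely generated. However, $F_2\to D_2\simeq N_2$ is a principal $\Omega Y$-fibration over a finite complex. Filtering by cells shows that $H_*(F_2;\F_p)$ is a finitely generated module over the Noetherian ring $H_*(\Omega Y;\F_p)$. This contradiction proves the first assertion.

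The product metrics have non-negative curvature. Every $n\ge5$ other than $7$ is of the form $3s+5t$, and Theorem C covers $n=7$.
\end{proof}

\end{document}
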